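\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\dfl}{\Rightarrow}
\newcommand{\tfl}{\Rrightarrow}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mk}[1]{\langle#1\rangle}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\dr}{\partial}
\renewcommand{\phi}{\varphi}
\newcommand{\wt}{\mathtt{w}}
\newcommand{\nil}{\mathtt{nil}}
\newcommand{\main}{\mathtt{main}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\Ptime}{\textsc{ptime}}
\newcommand{\Pspace}{\textsc{pspace}}
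\newcommand{\FPtime}{\textsc{fptime}}
\newcommand{\FPspace}{\textsc{fpspace}}

\begin{document}

\title{Polygraphs, polynomial time and polynomial space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonfante and Guiraud have characterized the polynomial-time functions by constructor-based $3$-polygraphs equipped with interpretations. We extend their theorem to all finite $3$-polygraphs, with no restriction on the shape of cells or rules and with weaker conditions on the interpretations. The main tool is a polynomial-time algorithm that finds a redex modulo the exchange relations. We then show that dimension three is the limit, unless $\Ptime=\Pspace$: for every $n\geq 4$, the finite $n$-polygraphs whose reductions have polynomial length compute exactly the polynomial-space functions. Along the way, we obtain a finitely generated free strict $3$-category with a \Pspace-complete word problem.
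\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Polygraphs and implicit complexity}
An $n$-polygraph is a rewriting system on the cells of a free strict $(n-1)$-category~\cite{Burroni}. For $n=3$, the rewritten objects are planar circuits. Guillaume Bonfante and Yves Guiraud have used them to describe first-order functional programs~\cite{BG}. In their polygraphic programs, every constructor has one output, every computation rule rewrites one function gate placed below a pattern of constructors, and fixed structure rules permute, duplicate and erase values.

Their main theorem states that a class $\Pbf$ of such programs computes exactly the polynomial-time functions. A program is in $\Pbf$ when it is confluent and complete, and has an additive, cartesian and polynomial interpretation that is conservative on, and strictly compatible with, its computation rules. Among the extensions they propose are constructors with several outputs, values with inputs and cells of dimension four.

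For term rewriting, Ugo Dal Lago and Simone Martini~\cite{DLM} and Martin Avanzini and Georg Moser~\cite{AM} have since used sharing to prove that the number of steps is a reasonable measure of time, even when duplications are not counted. Patrick Baillot, Ugo Dal Lago, Cynthia Kop and Deivid Vale have carried the interpretation method to higher-order terms~\cite{BDKV}. In all these settings, finding a redex is easy.

\subsection*{The cost of one step}
In a general polygraph, the object to rewrite is an equivalence class of expressions, and a rule applies when some member of the class contains its source. That source may be disconnected, and the gates that match it may be far apart in the given expression.

Michael Makkai has proved that equality of expressions is decidable in every dimension~\cite{Makkai}, and Simon Forest has refined his procedure~\cite{Forest}. For planar circuits, Antonin Delpeuch and Jamie Vicary decide equality in quadratic time~\cite{DV}, and Samuel Mimram has given a unification algorithm for computing critical pairs~\cite{Mimram}. The closest work to ours is that of Amar Hadzihasanovic and Diana Kessler, who ask whether higher-dimensional rewriting is a reasonable machine model~\cite{HK}. They work with regular diagrams, in which the source and the target of a cell are never degenerate, so that constants and erasers require explicit unit cells. In that model they match patterns in polynomial time in diagrams of dimension at most three, and they leave higher dimensions open.

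\subsection*{Polynomial time and polynomial space}
We answer this question for polygraphs, in every dimension. In a finite $3$-polygraph, a redex can always be found in polynomial time (Theorem~\ref{T:match}). It follows that the theorem of Bonfante and Guiraud holds for a class $\Qbf\supset\Pbf$ in which the cells and the rules have arbitrary shapes (Theorem~\ref{T:Q}). The interpretation is only required to decrease strictly along every rule, to be subadditive on constructors, and to give a polynomial cost to constructors and function cells.

One would like the same result for all $n$-polygraphs whose reductions have polynomial length. This is false unless $\Ptime=\Pspace$. These polygraphs compute exactly the polynomial-time functions when $n=3$, and exactly the polynomial-space functions for every $n\geq 4$ (Theorem~\ref{T:main}). The reason is that the exchange relations between $3$-cells can, by themselves, run a space-bounded Turing machine. Our proof of this fact translates Marcin Wrochna's reconfiguration of walks in a graph~\cite{Wrochna} into a Petri net.

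The first section fixes the model. The second one gives the matching algorithm for planar circuits, and the third one studies exchange in higher dimensions. The characterizations are proved in the fourth one.

\subsection*{General notations}
We use the definitions of~\cite[Section~1.2]{BG}. The $k$-paths of a polygraph are the formal composites of its cells of dimension at most $k$, by operations $\star_0,\dots,\star_{k-1}$, modulo associativity, units and exchange. A $k$-path $f$ has a source $sf$ and a target $tf$, which are $(k-1)$-paths. Its size $\norm{f}$ is its number of $k$-cells, and it is degenerate if $\norm{f}=0$. Composition is in diagrammatic order, and we often write $fg$ for $f\star_{k-1}g$.

Algorithms receive paths as expressions, that is, as well-formed terms. The polygraph is always fixed, and constants may depend on it. We write \FPtime{} for the functions computable in polynomial time, and \FPspace{} for those computable in polynomial space with an output of polynomial length.

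\section{Computing with polygraphs}

\subsection{Layerings}

\begin{defi}
Let $\Pol$ be a $k$-polygraph, with $k\geq 2$. For each $k$-cell $\xi$, we adjoin two $(k-1)$-cells $X_\xi$ and $Y_\xi$ parallel to $s\xi$. A \emph{context} for $\xi$ is a $(k-1)$-path $E$ with one occurrence of $X_\xi$ and no other new cell. We write $E[g]$ for the result of substituting $g$ for $X_\xi$. A \emph{step} is such a pair $(\xi,E)$. It stands for the $k$-path $E[\xi]$, from $E[s\xi]$ to $E[t\xi]$. A \emph{layering} is a $(k-1)$-path together with a composable sequence of steps that starts there.

Let $D$ be a $(k-1)$-path with one occurrence of $X_\xi$, one of $Y_\zeta$ and no other new cell. An \emph{exchange} replaces two consecutive steps as follows, in either direction:
\[
D[\xi,s\zeta]\;\,D[t\xi,\zeta]\quad\longleftrightarrow\quad D[s\xi,\zeta]\;\,D[\xi,t\zeta].
\]
Two layerings are \emph{equivalent} when exchanges lead from one to the other.
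\end{defi}

The next description is classical, in various forms~\cite{Makkai,Forest}.

\begin{lem}\label{L:layer}
Composition is a bijection from equivalence classes of layerings to $k$-paths. A layering of a path can be computed from an expression in polynomial time.
\end{lem}

\begin{proof}
Exchanges preserve composites. To build the inverse map, we define compositions on classes of layerings. The operation $\star_{k-1}$ is concatenation. For $j<k-1$, a layering is $\star_j$-composed with a $(k-1)$-path by composing its source and each of its contexts with that path. Then $L\star_jL'$ is defined as $L\star_j sL'$ followed by $tL\star_jL'$.

Any other shuffle of the steps of $L$ and $L'$ gives the same class, by exchanges of the form $D=E\star_jE'$. These operations are thus well defined on classes. They satisfy associativity, units and exchange because, by the same relations in dimension $k-1$, the two sides of each relation are shuffles of the same steps.

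Hence every $k$-path has a class, computed by induction on any of its expressions, and its composite is that path. The contexts so obtained have length linear in the expression. By induction on $E$, the class of $E[\xi]$ is that of the step $(\xi,E)$. So the class of the composite of a layering is the class of this layering.
\end{proof}

In an $n$-polygraph, the $n$-cells are the \emph{rules}. An $(n-1)$-path $f$ \emph{reduces} to $g$ in one step when $f=E[s\alpha]$ and $g=E[t\alpha]$ for a rule $\alpha$ and a context $E$. A \emph{normal form} of $f$ is an irreducible path reached from $f$ by such steps.

\subsection{Functions computed by a polygraph}

\begin{defi}\label{D:compute}
Let $\Sigma$ be a finite alphabet and let $\Pol$ be an $n$-polygraph, with $n\geq 3$. Assume that $\Pol$ has a distinguished $(n-2)$-cell $\wt$, an $(n-1)$-cell $\nil$ with degenerate source and with target $\wt$, and $(n-1)$-cells from $\wt$ to $\wt$ named $\main$ and $a$, for $a\in\Sigma$. The \emph{code} of a word $u=a_1\cdots a_m$ is the path $\ul{u}=\nil\,a_1\cdots a_m$.

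The polygraph \emph{computes} $F:\Sigma^*\to\Sigma^*$ when, for every $u$, the path $\ul{u}\,\main$ has $\ul{F(u)}$ as its unique normal form. It is \emph{polynomially bounded} when the reductions from $\ul{u}\,\main$ have length bounded by a polynomial in the length of $u$.
\end{defi}

For $n=3$ this is the notion used in~\cite{BG}, up to the direction in which words are read. No exchange applies to a code, since it would need two copies of $\wt$ between consecutive steps. Thus $u$ can be read on any layering of $\ul{u}$.

\section{Matching in planar circuits}

In this section we fix a finite $2$-polygraph. It has one $0$-cell, until the end of the proof of Theorem~\ref{T:match}. A step is then given by a $2$-cell and the number of wires on its left. We call \emph{nodes} the occurrences of $2$-cells in a layering. Nodes have names, which they keep through exchanges.

\subsection{The map of a layering}

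Let $L$ be a layering with source $u$. We draw its nodes at decreasing heights and its wires as disjoint descending curves. We add a top node $T$ where the wires of $u$ start, a bottom node $B$ where the wires of the target end, and two wires from $T$ to $B$, on the far left and on the far right. This gives a plane graph, on which exchanges act by isotopies.

We recall some vocabulary on plane graphs. A \emph{corner} of a node is the sector between two cyclically consecutive wire ends; a node without wires has one corner. Walking along the wires with the adjacent face on the left, one meets a cyclic sequence of corners, called a \emph{contour}. The contours are determined by the \emph{wiring}, which says which output is joined to which input. A face has at most one contour in each connected component. A bounded face has one outer contour. Its other contours are its \emph{holes}, and each of them surrounds a component that is not connected to $T$.

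\begin{defi}
The \emph{map} of $L$ consists of its nodes, with their $2$-cells, of its wiring, and of the partition of its contours into faces.

A corner between two consecutive inputs, or two consecutive outputs, has \emph{index} $1$. The top corner of a node without input and the bottom corner of a node without output have index $-1$. The other corners have index $0$.
\end{defi}

Equivalent layerings have the same map. It is computed in polynomial time, by following the gaps between wires from one step to the next. The indices are a form of the angle count used for upward planar drawings by Paola Bertolazzi, Giuseppe Di Battista, Giuseppe Liotta and Carlo Mannino~\cite{BDLM}.

\subsection{Removing a first node}

Let $c_j$ be the corner of $T$ that has $j$ wires of $u$ on its left and lies between two consecutive outputs. We describe, in terms of the map alone, the nodes that can come first in a layering.

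\begin{defi}
A \emph{move} of a map is a node $x\neq T,B$ with a position $j$, of one of the following kinds.
\begin{enumerate}[(a)]
\item The node $x$ has $m\geq 1$ inputs, which are the wires $j+1,\dots,j+m$ of $u$, in this order. The faces of $c_{j+1},\dots,c_{j+m-1}$ have only one contour each.
\item The node $x$ has no input, and its top corner $c$ is in the face of $c_j$, on another contour.
\item The node $x$ has no input, its top corner $c$ is on the contour of $c_j$, and the sum $W$ of the indices of the corners met strictly between $c_j$ and $c$ is $1$. The move also specifies a set of holes of that face.
\end{enumerate}
The \emph{residual} of the move is the following map. In cases (b) and (c), first join $c_j$ to $c$ by a new wire. In case (b) this merges two contours. In case (c) it cuts the face in two, and the specified holes are those put on the left of the new wire. Then, in all cases, merge $x$ into $T$: the wires from $T$ to $x$ and the faces between them disappear, and the outputs of $x$ take their place among the outputs of $T$.
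\end{defi}

\begin{exa}
Consider $2$-cells $z:\ast\dfl aa$, $x:\ast\dfl a$ and $y:aa\dfl\ast$, and the $2$-path $z\star_1(a\star_0x\star_0a)\star_1(a\star_0y)$. The top corners of $z$ and $x$ are both on the contour of $c_0$. One finds $W=1$ for $z$, and $W=1-1-1$ for $x$. So $x$ does not give a move, although it has no input: it is caught under $z$.
\end{exa}

The proof below uses the removal of zigzags, a familiar argument for string diagrams with duals (see for instance~\cite{Dunn}), on an auxiliary wire.

\begin{lem}\label{L:move}
Let $L$ be a layering with map $M$. The first step of $L$, if any, gives a move of $M$ whose residual is the map of the remaining steps. Conversely, every move of $M$ arises in this way from a layering equivalent to $L$.
\end{lem}

\begin{proof}
Consider a smooth curve with finitely many horizontal tangents, all at local extrema of the height. Its \emph{turning number} is the number of extrema where it turns left minus the number where it turns right. By Hopf's theorem, this number is $2$ for a simple closed curve run counterclockwise. A curve that closely follows a contour gains the index of each corner that it passes.

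Let $x$ be a node without input whose top corner $c$ is in the face of $c_j$. We call \emph{thread} a simple curve in that face, from $c_j$ to $c$, that points downwards at both ends. Its turning number is even. Moreover:
\begin{equation}\label{E:turn}
\text{if $c$ is on the contour of $c_j$, every thread has turning number $W-1$.}
\end{equation}
Indeed, follow the contour from $c_j$ to $c$, come back along the thread, and push this loop slightly into the region that it encloses. The result is simple and counterclockwise. The contour contributes $W$, the passage at $x$ contributes $0$, the reversed thread contributes the opposite of its turning number, and the passage at $T$ contributes $1$. The total is $2$, which proves~\eqref{E:turn}.

If the first node $x$ of $L$ has inputs, it satisfies (a). Otherwise, the vertical segment from $T$ to $x$ is a thread with turning number $0$. Then (b) holds, or (c) holds by~\eqref{E:turn}, the specified holes being those on the left of the segment. In each case, merging $x$ into $T$ gives the picture of the remaining steps.

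Conversely, take a move of kind (a). The face between two consecutive inputs of $x$ is bounded by these two wires and has no hole, so it contains no node. Hence each step before $x$ lies to the left or to the right of all the inputs of $x$, and exchanges bring $x$ to the first place.

For the other two kinds, we first find a thread with turning number $0$. In case (c), the face is a disc with holes, so there is a thread that has exactly the specified holes on its left, and~\eqref{E:turn} applies. In case (b), take any thread. A Dehn twist along a curve parallel to the hole containing $c$ keeps it simple and changes its turning number by $2$ or $-2$, according to the direction of the twist. So we can reach $0$.

We put this thread in general position and regard it as made of wires of a new type. Its maxima become nodes with two outputs, called caps, its minima become nodes with two inputs, called cups, and its end becomes an input of $x$. This gives a layering over a larger polygraph. When the thread is erased, each exchange in this layering becomes an exchange in $L$ or has no effect.

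If the thread has an extremum, it has two consecutive extrema that turn in opposite directions. They are a cap and a cup joined by a wire $e$. Up to a mirror image, $e$ is the right output of the cap and the left input of the cup. Every step between these two nodes lies on one side of $e$. By exchanges, we move the steps on the right of $e$ above the cap, and those on the left of $e$ below the cup. The cap and the cup are now consecutive and form a zigzag, which we replace by a straight wire.

This operation is an isotopy that removes two extrema and preserves the turning number. After finitely many of them, the thread is a single wire from $c_j$ to $x$. We bring $x$ to the first place as in case (a) and erase the thread. Since only isotopies were used, the holes have stayed on their prescribed sides.
\end{proof}

The first part of the next result is due, in substance, to Delpeuch and Vicary~\cite{DV}. The second part is what we need for matching.

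\begin{prop}\label{P:map}
Two layerings with the same map are equivalent. Given the map of a layering, one can compute an equivalent layering in polynomial time.
\end{prop}

\begin{proof}
We argue by induction on the number of nodes. Let $L$ and $L'$ be non-empty layerings with the same map. The first step of $L'$ gives a move. By Lemma~\ref{L:move}, $L$ is equivalent to a layering that starts with this move. The remaining steps of the two layerings have the same map, so they are equivalent.

For the algorithm, choose any move, output the corresponding step and continue with the residual. By Lemma~\ref{L:move}, some equivalent layering starts with that step, and the residual is the map of its remaining steps. In particular, a move exists as long as a node other than $T$ and $B$ is left. Moves and residuals are computed in polynomial time from their definition.
\end{proof}

\subsection{Finding a redex}

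A circuit may contain a pattern in exponentially many ways, because closed components can be distributed on either side of it. We show that polynomially many candidates suffice to find one.

\begin{thm}\label{T:match}
Let $p$ be a non-degenerate $2$-path of a finite $2$-polygraph, and let $X$ be a new $2$-cell parallel to $p$. There is a polynomial-time algorithm which, given a $2$-path $f$, finds a $2$-path $E$ with one occurrence of $X$ such that $f=E[p]$, or reports that there is none.
\end{thm}

\begin{proof}
Assume that $f=E[p]$, and fix layerings of $E$ and $p$. The picture of $f$ is obtained, up to isotopy, by drawing $p$ in a small disc around the node $X$ of $E$. Call a contour of $E$ \emph{new} if it has a corner at $X$, and \emph{old} otherwise. Old contours are contours of $f$. Outside the disc, every face of $E$ is contained in a face of $f$, and a face of $E$ without new contour is a face of $f$.

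We claim that $E$ can be chosen so that two old contours are in the same face of $E$ if and only if they are in the same face of $f$. Let $K$ be the component of $X$ in $E$, and let $G$ be a face of $f$ that contains several faces of $E$. Each of these has a new contour. That contour is the outer one, except for the face that surrounds $K$ when $K$ is not connected to $T$. Choose one face $G'$ of $E$ inside $G$, taking the exceptional face if it lies in $G$.

In the other faces of $E$ inside $G$, the old contours are holes, and they do not enclose $X$. For each of them, erase from the layering of $E$ the corresponding component with everything that it encloses. Then insert the erased steps consecutively in a gap that belongs to $G'$. This changes neither the wiring of $E[p]$ nor the partition of its contours into faces. So $E[p]$ is still $f$, by Proposition~\ref{P:map}. Doing this for every $G$ proves the claim.

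For such an $E$, the map of $E$ is determined by the map of $f$ and the following data:
\begin{enumerate}[(1)]
\item for each node of $p$, the corresponding node of $f$;
\item for each input and each output of $X$, the other end of its wire in $E$;
\item for each new contour, an old contour in the same face, or the information that there is none.
\end{enumerate}
Indeed, the wires of $E$ that do not touch $X$ are wires of $f$, so (1) and (2) give the wiring and the contours. The partition of the old contours is inherited from $f$. Two new contours never share a face, since they belong to the same component, so (3) completes the partition.

These data consist of a bounded number of choices, each among linearly many possibilities. We enumerate them all and run the algorithm of Proposition~\ref{P:map} on each candidate map, discarding the candidate if an operation fails. If a layering $E'$ is returned, we compare the map of $E'[p]$ with that of $f$, identifying nodes by (1). When they agree, $f=E'[p]$ by Proposition~\ref{P:map}. The data coming from $E$ yield a layering equivalent to $E$, which passes this test.

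Finally, if there are several $0$-cells, we identify them and apply the algorithm. Exchanges turn layerings that are well typed for the original $0$-cells into well-typed ones. So, if $f=E[p]$ holds after identification, the layering $E[p]$ is well typed and the equality holds before identification. Since $p$ has at least one step, $E$ is well typed too.
\end{proof}

\section{Exchange in higher dimensions}

\subsection{An algorithm in polynomial space}

We define the \emph{weight} of a $0$-path to be $1$, and that of a $k$-path $f$ to be $\omega(f)=\norm{f}+\omega(sf)$. It is at most linear in the length of any expression of $f$.

\begin{lem}\label{L:space}
In a finite $k$-polygraph, every $k$-path has an expression of length polynomial in its weight. One can decide in polynomial space whether a term is well formed, and whether two expressions denote the same $k$-path.
\end{lem}

\begin{proof}
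We use induction on $k$, for all finite polygraphs at once. The cases $k\leq 1$ are clear. Well-formedness only involves equalities in lower dimensions.

In any layering of a $k$-path $f$, each intermediate $(k-1)$-path has size $\norm{sf}+O(\norm{f})$ and source $ssf$. The contexts $E$ of the steps and the paths $D$ of the exchanges have the same source and at most two more cells. So they have weight $O(\omega(f))$. By induction, applied to the $(k-1)$-polygraph extended with the $X_\xi$ and $Y_\xi$, they have expressions of polynomial length. Composing the steps gives such an expression for $f$.

To compare two expressions, we compute layerings by Lemma~\ref{L:layer} and search nondeterministically for a sequence of exchanges between them. For each exchange we guess a short expression of $D$, check two equalities of contexts, and take the two new contexts from $D$. At the end we compare the sources, cells and contexts with those of the second layering. All these tests are in dimension $k-1$. Savitch's theorem makes the search deterministic.
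\end{proof}

\begin{prop}\label{P:space}
In a finite $n$-polygraph, reducibility is decidable in polynomial space. If the reductions from $f$ have length at most $N$, a normal form of $f$ is computable in space polynomial in $N$ and in the length of the expression of $f$.
\end{prop}

\begin{proof}
If $f=E[s\alpha]$, then $\omega(E)\leq\omega(f)+1$. So one finds a step by enumerating the rules $\alpha$ and the short expressions $E$, and applying Lemma~\ref{L:space}. The result $E[t\alpha]$ has an expression of length polynomial in $\omega(f)$, and its weight exceeds $\omega(f)$ by at most a constant. We iterate at most $N$ times.
\end{proof}

\subsection{The Petri net of a graph}\label{S:net}

Fix $k\geq 3$ and consider a $k$-polygraph with one $0$-cell and no cell in dimensions $1,\dots,k-2$. This is a Petri net~\cite{MM,GuiraudPetri}: the $(k-1)$-cells are \emph{places} and the $k$-cells are \emph{transitions}. By the Eckmann--Hilton argument, the $(k-1)$-paths are the \emph{markings}, that is, the finite multisets of places, which we write additively. A layering is a firing sequence. Two consecutive transitions $\xi$ and $\zeta$ can be exchanged exactly when the marking that precedes them contains $s\xi+s\zeta$.

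Let $H$ be a finite directed graph whose vertices are divided into two non-empty sides $V_0$ and $V_1$, each edge joining different sides. We write $r(a)$ for the side of $a$, and we read side numbers modulo~$2$. A pair $(a,b)$ of vertices on different sides is \emph{forbidden} if it is not an edge. For two walks $y=y_0\cdots y_m$ and $y'$, we write $y\sim y'$ when one passes from $y$ to $y'$ through walks by changing one inner vertex at a time. The two ends stay fixed.

\begin{defi}
The \emph{net of $H$} has places $c$, $d_0$, $d_1$, a place $p_a$ for each vertex $a$, and a place $q_{ab}$ for each forbidden pair. Let $\bar a$ be the sum of $p_a$ and of the places $q$ of all the forbidden pairs that contain $a$. The transitions are the \emph{events} $e_a$, the \emph{tests} $\tau_r$ and the \emph{resets} $\rho_r$:
\[
e_a:\ \bar a\to d_{r(a)},\qquad
\tau_r:\ \theta_r\to\theta_r,\qquad
\rho_r:\ c+|V_r|\,d_r\to c+\sum_{a\in V_r}\bar a,
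\]
where $\theta_r$ is the sum of $c$, $d_{1-r}$ and the places $q_{ab}$ with $a\in V_r$. A set $S$ of vertices, called a \emph{state}, defines the marking
\[
\mk{S}=c+\sum_{a\notin S}\bar a+\sum_{a\in S}d_{r(a)}.
\]
We write $\mk{a}$ for $\mk{\{a\}}$.
\end{defi}

In state $S$, the transitions behave as follows.
\begin{enumerate}[$\bullet$]
\item The event $e_a$ is enabled when $a\notin S$. It adds $a$ to $S$.
\item The test $\tau_r$ is enabled when $S$ meets $V_{1-r}$ and every pair in $(S\cap V_r)\times(S\cap V_{1-r})$ is an edge. It leaves $S$ unchanged.
\item The reset $\rho_r$ is enabled when $V_r\subseteq S$. It removes $V_r$ from $S$.
\end{enumerate}

\begin{lem}\label{L:swap}
In a firing sequence that starts from a state, two consecutive transitions can be exchanged if and only if one of them is an event and the swapped sequence can be fired too.
\end{lem}

\begin{proof}
Tests and resets all need the only token in $c$, so the condition is necessary. Assume that both orders can be fired from $S$. For two events $e_a$ and $e_b$, the vertices $a$ and $b$ are distinct and outside $S$, so $\mk{S}\geq\bar a+\bar b$. An event and a reset are both enabled in $S$ and consume from different places. For $e_a$ and $\tau_r$, the marking $\theta_r$ is below both $\mk{S}$ and $\mk{S\cup\{a\}}$, whose minimum is $\mk{S}-\bar a$.
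\end{proof}

For an edge $ab$ with $a\in V_r$, we define a $k$-path from $\mk{a}$ to $\mk{b}$ by
\[
\beta(ab)\;=\;e_b\;\tau_r\;\Big(\prod_{v\in V_r\setminus\{a\}}e_v\Big)\;\rho_r .
\]
For a walk $y=y_0\cdots y_m$, we put $\beta(y)=\beta(y_0y_1)\cdots\beta(y_{m-1}y_m)$. When $m=0$, this is the identity of $\mk{y_0}$.

\begin{prop}\label{P:net}
Let $y$ be a walk in $H$.
\begin{enumerate}[(1)]
\item For a walk $y'$, one has $\beta(y)=\beta(y')$ if and only if $y\sim y'$.
\item If $y_0b$ is an edge and $\beta(y)=\beta(y_0b)\,g$, then $g=\beta(y')$ for a walk $y'$ that starts at $b$ and satisfies $y_0y'\sim y$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a$ and $b$ be vertices, put $r_i=r(a)+i$, and assume $r(b)=r_m$. A \emph{schedule} is a firing sequence from $\mk{a}$ to $\mk{b}$ whose tests and resets are, in this order,
\[
\tau^0\rho^0\,\tau^1\rho^1\cdots\tau^{m-1}\rho^{m-1},
\qquad\text{with }\tau^i=\tau_{r_i}\text{ and }\rho^i=\rho_{r_i}.
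\]
Exchanges turn schedules into schedules. Put $S_0=\{a\}$. For $1\leq i\leq m$, let $S_i$ be the part of the state that lies in $V_{r_i}$ when $\tau^{i-1}$ fires. This set is not empty. For $i<m$, the set $S_i$ is still in the state when $\tau^i$ fires, so all the pairs in $S_i\times S_{i+1}$ are edges. Also $S_m=\{b\}$, since the side $r_m$ is not reset afterwards. We call \emph{traces} the elements of $S_0\times\dots\times S_m$. They are walks from $a$ to $b$, all related by~$\sim$.

We show that a schedule with a trace $y$ represents $\beta(y)$. For $1\leq i\leq m$, select the last occurrence of $e_{y_i}$ before $\tau^{i-1}$. It comes after $\rho^{i-2}$ when $i\geq 2$. Since the final state is $\{y_m\}$, every other event is followed by a reset of its side. Move each unselected event to the right, until it reaches the first such reset. Delaying an event removes a vertex from the states seen by the tests that it crosses. This creates no forbidden pair, and $\tau^{i-1}$ still sees $y_i$. By Lemma~\ref{L:swap}, all these swaps are exchanges. The result is the sequence $\beta(y)$, up to the order of consecutive events.

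An exchange modifies at most one set $S_i$, by adding or removing one vertex. So the schedules before and after it have a common trace. The only trace of the sequence $\beta(y)$ is $y$, hence $\beta(y)=\beta(y')$ implies $y\sim y'$. Conversely, let $y$ and $y'$ differ only at the inner position $i$. In the sequence $\beta(y)$, take the event $e_{y'_i}$ that lies between $\tau^i$ and $\rho^i$, and put it just before $\tau^{i-1}$. Since $y_{i-1}y'_i$ and $y'_iy_{i+1}$ are edges, this gives a schedule. It has both $y$ and $y'$ as traces, so $\beta(y)=\beta(y')$. This proves (1).

For (2), a firing sequence of $\beta(y_0b)$ followed by one of $g$ is a schedule. So the second one is a schedule starting at $\mk{b}$, and $g=\beta(y')$ for any of its traces $y'$. Then $\beta(y)=\beta(y_0y')$, and (1) applies.
\end{proof}

\subsection{The graph of a Turing machine}

Consider a deterministic one-tape machine on a tape of fixed length. A configuration is a word over a finite alphabet $\Gamma_0$ with exactly one \emph{head letter}, which records the state. Each instruction replaces two adjacent letters, one of which is the head letter. We write $C\approx C'$ when two configurations are linked by instructions applied forwards or backwards. A configuration has at most one successor, so each class of $\approx$ contains at most one halted configuration. This observation goes back to Emil Post~\cite{Post}.

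The next construction is a variant of Wrochna's~\cite[Sections 2 and 3]{Wrochna}. We give its proof because we need to decode every walk that can be reached.

\begin{lem}\label{L:graph}
For every such machine, there are a graph $H$ as above, vertices $o$ and $[\gamma]$ for $\gamma\in\Gamma_0$, and polynomial-time maps $\enc$ and $\dec$ with the following properties, for all configurations $C$ and $C'$.
\begin{enumerate}[(1)]
\item If $C$ starts with $\gamma$, then $\enc C$ is a walk that starts with $o\,[\gamma]$. Moreover $\dec(\enc C)=C$.
\item If $C\approx C'$, then $\enc C\sim\enc C'$.
\item If $y\sim\enc C$, then $\dec y\approx C$. If moreover $y_1=[\gamma]$, then $\dec y$ starts with~$\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
For each instruction $ab\to a'b'$, take two fresh letters $\lambda$ and $\mu$, and introduce four \emph{elementary relations}, each of which changes one letter:
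\[
ab\leftrightarrow\lambda b\leftrightarrow\lambda\mu\leftrightarrow a'\mu\leftrightarrow a'b'.
\]
Let $\pi$ replace, for each instruction, the factors $\lambda\mu$ by $ab$, the other letters $\lambda$ by $a$, and the other letters $\mu$ by $b'$. The first, second and fourth relations do not change the image of a word under $\pi$. The third one changes it by one instruction.

Let $\Gamma$ consist of $\Gamma_0$, the fresh letters and a padding letter $\#$. The vertices of $H$ are the subsets of $\Gamma^2$ that are singletons or consist of the two sides of an elementary relation. Each one is a product $A\times B$. There is an edge from $A\times B$ to $A'\times B'$ when $B$ meets $A'$. A \emph{reading} of a walk $y_0\cdots y_m$ is a word $\gamma_0\cdots\gamma_{m+1}$ with $\gamma_i\gamma_{i+1}\in y_i$ for all $i$. Every walk has one, because the vertices are products.

We put $o=\{\#\#\}$ and $[\gamma]=\{\#\gamma\}$. The walk $\enc C$ is the walk of singletons whose reading is $\#\#C\#\#$. To compute $\dec y$, choose a reading, apply $\pi$ and erase the padding. Then (1) is clear.

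An elementary relation $ab\leftrightarrow ab'$, applied before a letter $c$, is simulated on inner vertices by
\[
\{ab\}\{bc\}\;\sim\;\{ab,ab'\}\{bc\}\;\sim\;\{ab,ab'\}\{b'c\}\;\sim\;\{ab'\}\{b'c\}.
\]
The relations that change their first letter are treated symmetrically. This proves~(2).

For (3), consider walks $y$ from $o$ to $o$, with $y_i=A_i\times B_i$. Two readings of $y$ are linked through readings by changing one letter $\gamma_i$, $i\geq1$, at a time. Each change is an elementary relation, since both versions of $\gamma_{i-1}\gamma_i$ belong to $y_{i-1}$. Now replace an inner vertex $y_i$ by $A'\times B'$. In a reading of $y$, replace $\gamma_i$ by a letter of $B_{i-1}\cap A'$, and $\gamma_{i+1}$ by a letter of $B'\cap A_{i+1}$. This gives a reading of the new walk. The first change is trivial or is the relation $y_{i-1}$, and the second one is trivial or is the relation $y_{i+1}$.

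Thus, if $y\sim\enc C$, every reading of $y$ is linked to $\#\#C\#\#$ by elementary relations. Applying $\pi$ gives $\dec y\approx C$. If $y_1=[\gamma]$, every reading starts with $\#\#\gamma$, and $\pi$ fixes $\gamma$.

Finally, to obtain two sides, we replace each vertex by two copies that record the parity of its position in a walk. We take $o$ even and $[\gamma]$ odd.
\end{proof}

\begin{cor}\label{C:word}
For every $k\geq 3$, there is a finite $k$-polygraph in which equality of $k$-paths is \Pspace-complete. There is also a finite $(k+1)$-polygraph with a single rule, which decreases the size, for which reducibility is \Pspace-complete.
\end{cor}

\begin{proof}
Both problems are in \Pspace{} by Lemma~\ref{L:space} and Proposition~\ref{P:space}. Take a polynomial-space machine that decides a \Pspace-complete language. We may assume that it accepts by erasing its tape and halting on the first cell, with a head letter $\gamma$ to which no instruction applies. Let $C$ be the initial configuration on a given input, and $C'$ the accepting configuration of the same length. By Lemma~\ref{L:graph} and Proposition~\ref{P:net}, the input is accepted if and only if $\beta(\enc C)=\beta(\enc C')$.

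Put $h=[\gamma]$. Add a place $\wt$, transitions $I:\wt\to\mk{o}$ and $J:\wt\to\mk{h}$, and the rule $I\,\beta(oh)\tfl J$. In $I\,\beta(\enc C)$, the transition $I$ stays first under exchanges. By Proposition~\ref{P:net}, this path is reducible if and only if $\enc C\sim y$ for some $y$ with $y_1=h$. By Lemma~\ref{L:graph}, this holds if and only if the input is accepted.
\end{proof}

\section{Complexity of polygraphs}

\subsection{Interpretations and polynomial-time functions}

\begin{prop}\label{P:time}
In a finite $3$-polygraph, if the reductions from a $2$-path $f$ have length at most $N$, a normal form of $f$ is computable in time polynomial in $N$ and in the length of the expression of $f$.
\end{prop}

\begin{proof}
A rule with a degenerate source applies again after each of its applications. So it applies neither to $f$ nor to its reducts. For the other rules, Theorem~\ref{T:match} finds a step whenever there is one. Each step adds a bounded number of nodes and preserves the source, so the layerings keep a polynomial length.
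\end{proof}

We recall the interpretations of~\cite{Guiraud,BG}. An \emph{interpretation} $(\phi,\dr)$ assigns to each $1$-cell a non-empty set of positive integers, its \emph{currents}. To each $2$-cell $\xi$ it assigns two monotone maps, defined on tuples of input currents: $\phi(\xi)$ gives the output currents and $\dr\xi$ gives a natural number, the \emph{heat}. On a $2$-path, $\phi$ propagates the currents and $\dr$ adds the heats of all the nodes.

The interpretation is \emph{strictly compatible} with a $3$-cell $\alpha$ when $\phi(s\alpha)\geq\phi(t\alpha)$ and $\dr(s\alpha)>\dr(t\alpha)$ hold pointwise. In that case, applying $\alpha$ in a context lowers the heat of the rewritten part, and does not raise the currents, hence the heats, of the other nodes. So, if this holds for every $\alpha$, the reductions from $f$ have length at most $\dr f(x)$, for any input currents $x$.

\begin{defi}
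Consider a finite $3$-polygraph in which some $2$-cells are declared to be \emph{constructors} and some to be \emph{function cells}. A \emph{value} is any $2$-path made of constructors. The polygraph is in the class $\Qbf$ when it has an interpretation $(\phi,\dr)$ such that:
\begin{enumerate}[(1)]
\item it is strictly compatible with every $3$-cell;
\item for each constructor, the sum of the output currents exceeds the sum of the input currents by at most a constant;
\item for each constructor or function cell $\xi$, the map $\dr\xi$ is bounded by a polynomial.
\end{enumerate}
When Definition~\ref{D:compute} is applied to such a polygraph, $\nil$ and the letters must be constructors and $\main$ must be a function cell.
\end{defi}

\begin{exa}
The polygraph of permutations has one $2$-cell $\sigma$, with two inputs and two outputs. Its rules send $\sigma\sigma$ to an identity and $\sigma_1\sigma_2\sigma_1$ to $\sigma_2\sigma_1\sigma_2$, where $\sigma_i$ crosses the wires $i$ and $i+1$. Following Yves Guiraud and Philippe Malbos~\cite{GM}, put $\phi(\sigma)(x,y)=(y+1,x)$ and $\dr\sigma(x,y)=x$. The first rule is clearly strictly compatible. Both sides of the second one send $(x,y,z)$ to $(z+2,y+1,x)$, with heats $2x+y+1$ and $2x+y$. So this polygraph is in $\Qbf$, with $\sigma$ as a constructor. It is not a polygraphic program.
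\end{exa}

In $\Pbf$, the structure cells have no heat and are controlled by conservativeness. This is a special case of our conditions.

\begin{prop}\label{P:PQ}
The class $\Pbf$ is contained in $\Qbf$.
\end{prop}

\begin{proof}
Let $(\phi,\dr)$ be an interpretation witnessing that a program is in $\Pbf$. Write $m_f(x)$ for the largest current that enters or leaves a node of $f$ on input $x$. We use the following facts from~\cite[Section~3]{BG}.

The map $\phi$ sends each constructor to the sum of its inputs plus a positive constant, and $\dr$ vanishes on constructors and structure cells. For each function cell $g$, the maps $\dr g$ and $m_g$ are bounded by polynomials. The interpretation is strictly compatible with each computation rule $\alpha$, and $m_{t\alpha}\leq m_{s\alpha}$. Finally, giving the heats $xy$, $x^2$ and $x$ to permutations, duplications and erasers, and $0$ to constructors, yields an interpretation over $\phi$ that is strictly compatible with the structure rules.

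Let $\dr'$ take these last values on structure cells and constructors. Let $K$ bound the number of structure cells in the target of a computation rule, and put $\dr'g=(1+Km_g^2)\,\dr g$ for each function cell $g$. Conditions (2) and (3) hold for $(\phi,\dr')$, and so does (1) for the structure rules, which contain no function cell.

Let $\alpha$ be a computation rule, fix its input currents, and put $m=m_{s\alpha}$. Its source is a forest of constructors above one function cell $g$. Currents increase along that forest, so $m$ is the value of $m_g$ at this node, and $\dr'(s\alpha)=(1+Km^2)\,\dr(s\alpha)$. All the currents at the nodes of $t\alpha$ are at most $m$. Hence:
\[
\dr'(t\alpha)\leq(1+Km^2)\,\dr(t\alpha)+Km^2<(1+Km^2)\big(\dr(t\alpha)+1\big)\leq\dr'(s\alpha).\qedhere
\]
\end{proof}

\begin{thm}\label{T:Q}
In a polygraph of $\Qbf$, given a value $v$ and a function cell $g$ composable with it, a normal form of $v\star_1g$ is computable in polynomial time. The functions on words computed by the polygraphs of $\Qbf$ are exactly those of \FPtime.
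\end{thm}

\begin{proof}
Give each input of $v$ the least current of its type. By condition (2), the sum of the currents grows by at most a constant at each step of a layering of $v$. So all the currents in $v$, including those that enter $g$, are $O(\omega(v))$. By condition (3), the heat of $v\star_1g$ is bounded by a polynomial in $\omega(v)$. By condition (1), so is the length of its reductions, and Proposition~\ref{P:time} applies. If the normal form is a code, its word is read on the layering obtained.

Conversely, every function of \FPtime{} is computed by a program of $\Pbf$, by the main theorem of~\cite{BG}. This program is in $\Qbf$ by Proposition~\ref{P:PQ}.
\end{proof}

\subsection{Polygraphs of arbitrary dimension}

\begin{thm}\label{T:main}
The finite and polynomially bounded $n$-polygraphs compute exactly the functions of \FPtime{} when $n=3$, and exactly the functions of \FPspace{} when $n\geq 4$.
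\end{thm}

\begin{proof}
For $n=3$, one inclusion is Proposition~\ref{P:time}. The other one follows from Theorem~\ref{T:Q}, whose proof shows that the polygraphs of $\Qbf$ are polynomially bounded.

Let $n\geq4$. A function computed by a finite, polynomially bounded $n$-polygraph has an output of polynomial length, since each step adds a bounded number of cells. It is in \FPspace{} by Proposition~\ref{P:space} and Lemma~\ref{L:layer}.

Conversely, let $F$ be in \FPspace. Take a machine that computes $F$ on a tape of polynomial length and halts on the first cell, with a head letter $\gamma$ to which no instruction applies. Apply Lemma~\ref{L:graph} and put $h=[\gamma]$. For an input $u$, let $y^u$ be the image under $\enc$ of the initial configuration. This walk is computable in polynomial time and starts at $o$. Call a walk $y$ \emph{final} for $u$ if $y\sim y^u$ and $y_1=h$. A final walk exists, and $\dec$ sends every final walk to the unique halted configuration of the class. So $F(u)$ is computable in polynomial time from any final walk.

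We extend the net of $H$, taken with $k=n-1$, into an $n$-polygraph $\Pol$ with the following cells.
\begin{enumerate}[(1)]
\item One more place $\wt$.
\item A transition $\nil:0\to\wt$, and finitely many \emph{letters} $\wt\to\wt$. These include $\Sigma$, $\main$, a copy $\hat a$ of each vertex $a$, an end marker $\dashv$ and a letter $\mathtt{out}$.
\item \emph{Gates} $I:\wt\to\mk{o}$, $J_a:\wt\to\mk{a}$ and $R_a:\mk{a}\to\wt$, for each vertex $a$.
\item Two systems of word rewriting rules that simulate deterministic polynomial-time machines in the usual way. Each of these rules has a state letter in its source, the two sets of states are disjoint, and exactly one rule applies at each moment of a simulation. The first system has initial state $\main$. It transforms $\ul{u}\,\main$ into
\[
\nil\;I\,R_o\;\hat y_1\cdots\hat y_m\dashv,\qquad\text{where }y=y^u.
\]
The gates appear, and the state letter disappears, at its last step. The second system has initial state $\mathtt{out}$. It transforms $\nil\,\hat y_0\cdots\hat y_m\,\mathtt{out}$ into $\ul{F(u)}$ whenever $y$ is final for $u$.
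\item The following rules, for every vertex $a$ and every edge $ab$:
\begin{align*}
R_a\,\hat b&\tfl\beta(ab)\,R_b, & I\,\beta(oh)&\tfl\hat o\,J_h,\\
J_a\,\beta(ab)&\tfl\hat a\,J_b, & J_a\,R_a\dashv&\tfl\hat a\,\mathtt{out}.
\end{align*}
\end{enumerate}

During the two simulations, the path consists of $\nil$ and letters, so no exchange applies and the reduction is deterministic. We show that, between them, every path reached has the form
\begin{equation}\label{E:form}
\nil\;\hat y_0\cdots\hat y_{i-1}\;G\;\beta(y_i\cdots y_j)\;R_{y_j}\;\hat y_{j+1}\cdots\hat y_m\dashv,
\end{equation}
where $0\leq i\leq j\leq m$ and $y\sim y^u$, and where either $i=0$ and $G=I$, or $i\geq1$, $G=J_{y_i}$ and $y_1=h$. The first simulation ends in this form, with $i=j=0$.

If two consecutive transitions $\xi$ and $\zeta$ can be exchanged, the marking between them contains $t\xi+s\zeta$. In~\eqref{E:form}, the marking after $\nil$, a letter or a gate is exactly the target of that transition, and the marking before $R_{y_j}$ is exactly its source. No transition has an empty target, and only $\nil$ has an empty source. Therefore exchanges only take place inside the factor $\beta(y_i\cdots y_j)$.

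There is no state letter in~\eqref{E:form}, so only the rules of (5) can apply, and they apply at the two gates. The first rule increases $j$ by one. If the second or third rule applies, then $\beta(y_i\cdots y_j)=\beta(y_ib)\,g$, with $b=h$ when $i=0$. By Proposition~\ref{P:net}(2), we may change the vertices strictly between positions $i$ and $j$, keeping $y\sim y^u$, so that $y_{i+1}=b$ and $g=\beta(y_{i+1}\cdots y_j)$. The result has the form~\eqref{E:form}, with $i$ increased by one. The fourth rule only applies when $i=j=m$, and it yields $\nil\,\hat y_0\cdots\hat y_m\,\mathtt{out}$ with $y$ final.

Moreover, a path of the form~\eqref{E:form} is always reducible. If $j<m$, the first rule applies. If $j=m$ and $i=0$, then $\beta(y)=\beta(y')$ for a final walk $y'$, by Proposition~\ref{P:net}(1), and the second rule applies. If $j=m$ and $0<i<m$, the third one applies. If $i=j=m$, the fourth one does.

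So every maximal reduction from $\ul{u}\,\main$ runs the first simulation, applies exactly $2m+1$ rules of (5), and runs the second simulation on a final walk. It has polynomial length and ends with $\ul{F(u)}$, which contains no state letter and no gate and is therefore irreducible. Hence $\Pol$ is polynomially bounded and computes $F$.
\end{proof}

Since $\FPtime=\FPspace$ holds if and only if $\Ptime=\Pspace$, counting steps is a reasonable measure of time for all finite $n$-polygraphs, with $n\geq4$, only if these classes coincide. By Corollary~\ref{C:word}, the obstruction is already present when the number of cells decreases at every step.

\section*{Future directions}

\subsection*{The degree of the overhead}
The exponent in Theorem~\ref{T:match} grows with the number of nodes, inputs and outputs of the pattern. We do not know whether it can be made independent of the pattern.

\subsection*{Regular shapes}
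The nets of Section~\ref{S:net} rely on cells with degenerate boundaries, which make places commute. Corollary~\ref{C:word} shows that the polynomial bound of~\cite{HK} for three-dimensional diagrams does not extend to such cells, unless $\Ptime=\Pspace$. It does not settle the question asked there for regular diagrams of dimension four and more.

\subsection*{Interpretations in higher dimensions}
For $n\geq4$, Theorem~\ref{T:main} takes the bound on reductions as a hypothesis. A notion of interpretation that certifies this bound, and is expressive enough for the polygraphs built in its proof, would turn it into an implicit characterization of \FPspace.

\end{document}
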